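\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\p{\partial}
\def\Hc{\overline H}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\ $\blacksquare$\medskip}

\begin{document}

\title{The Bernstein problem for equations of affine maximal type on a half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the convex solutions of the affine maximal surface equation and of the Abreu equation on a half-plane with quadratic boundary data, assuming nothing at infinity. More generally, we determine exactly which fourth order equations of Monge--Amp\`ere type have this rigidity.
\end{abstract}

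\tableofcontents

\bigskip
The equations of affine maximal type for a convex function $u$ are
\begin{equation}\label{eq0}
\sum U^{ij}w_{ij}=0,\qquad w=[\det(u_{ij})]^{-\theta},\qquad\theta\ne0,
\end{equation}
where $(U^{ij})$ is the cofactor matrix of $(u_{ij})$. In $n$ variables, $\theta=\frac{n+1}{n+2}$ describes affine maximal graphs and $\theta=1$ gives the Abreu equation of toric K\"ahler geometry. Trudinger and Wang \cite{TW1} proved Chern's conjecture that entire solutions on $\R^2$ with $\theta=\frac34$ are quadratic. The same is known for $\frac34<\theta\le1$ \cite{LJ,Z} and for $\theta<0$ \cite{TW2}. Non-quadratic complete solutions for smaller positive $\theta$ are given in \cite{Du}. For entire affine maximal graphs in higher dimensions see the recent preprints \cite{O1,O2}.

Much less is known on a half-space. There the problem is to find all solutions of \eqref{eq0} on $\{x_n>0\}$ with
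\[
u=\tfrac12|x'|^2,\qquad w=1\qquad\text{on }\{x_n=0\}.
\]
This problem motivates the work of Wang and Zhou \cite{WZ}, which is the closest to ours. They treat the special solutions for which $w$ is an affine function of $x_n$. Then \eqref{eq0} reduces to the second order equation $\det(u_{ij})=(1+bx_n)^{-1/\theta}$, whose solutions they classify in the plane when $-1/\theta>-2$. Liouville theorems for such second order equations under growth conditions go back to Savin \cite{S}. What has been missing is a way to show that $w$ must be affine. The linear equation for $w$ has no uniform ellipticity, and no bound on $\det(u_{ij})$ is given.

In this paper we solve the problem for $n=2$ and every $\theta$ (cf.\;Theorem \ref{main} and Corollary \ref{power}). If $\theta>\frac12$ or $\theta<0$, then every solution on $\{y>0\}$ has the form
\[
w=1+by,\qquad u=\frac{(x-cy)^2}{2(1+ay)}+g(y),\qquad a,b\ge0,
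\]
with $g''=(1+ay)(1+by)^{-1/\theta}$. This covers the affine maximal surface equation and the Abreu equation. If $0<\theta\le\frac12$, there are solutions for which $w$ is not affine. Both statements are cases of one criterion, valid for an arbitrary relation $\det(u_{ij})=F(w)$.

The proof has two independent parts. In \S\ref{s1}--\S\ref{s3} we show that $w$, if it is not constant, forms with its conjugate function a global coordinate system on the half-plane. In these coordinates the linearized operator no longer depends on the unknown solution. In \S\ref{s4} we study the positive solutions of this model operator through its Dirichlet eigenvalues on strips. The two parts are combined in \S\ref{s5}. The method is two-dimensional, and we prove no rigidity for $n\ge3$.

\section{The Calabi metric and conjugate functions}\label{s1}

In this section we fix notation and recall the hodograph transformation for the linearized Monge--Amp\`ere operator.

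\subsection{The boundary value problem}

Let $H=\{(x,y)\in\R^2\mid y>0\}$. The indices $1,2$ refer to $x,y$. Fix a smooth function $F:(0,\infty)\to(0,\infty)$ and a smooth function $\varphi:\R\to\R$ with $\varphi''>0$. We consider
\begin{equation}\label{bvp}
\begin{cases}
\ \sum U^{ij}w_{ij}=0,\quad \det(u_{ij})=F(w)&\text{in }H,\\[2pt]
\ u(x,0)=\varphi(x),\quad w(x,0)=1&\text{for }x\in\R.
\end{cases}
\end{equation}
A {\em solution} is a pair $u,w\in C^\infty(H)\cap C(\Hc)$ satisfying \eqref{bvp}, with $(u_{ij})>0$ and $w>0$ in $H$. Equation \eqref{eq0} is the case $F(t)=t^{-1/\theta}$.

Put
\[
G=\sum u_{ij}\,dx_idx_j,\qquad \mathcal D=\det(u_{ij}),\qquad L=\sum U^{ij}\p_i\p_j .
\]
Here $G$ is the Calabi metric. Since $\sum_i\p_iU^{ij}=0$, we have
\begin{equation}\label{star}
Lv\;dx\wedge dy=\sum\p_i(U^{ij}v_j)\,dx\wedge dy=d\big(\sqrt{\mathcal D}\,{*dv}\big),
\end{equation}
where $*$ is the Hodge operator of $G$. Note that $Lx=Ly=0$.

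\subsection{Conjugate functions}

Suppose that $Ls=0$ in $H$. By \eqref{star} there is a function $\xi$, the {\em conjugate} of $s$, with
\begin{equation}\label{conj}
\xi_x=\sum U^{2j}s_j,\qquad \xi_y=-\sum U^{1j}s_j .
\end{equation}

\begin{lemma}\label{hodo}
Let $E=\sum U^{ij}s_is_j$. Then $\xi_xs_y-\xi_ys_x=E$.
\begin{enumerate}
\item[(i)] Where $E>0$, we have $L=E\,(\p_\xi\,\mathcal D\,\p_\xi+\p_s^2)$ in the local coordinates $(\xi,s)$.
\item[(ii)] Suppose that $\mathcal D=f(s)$ for a smooth positive function $f$. Then for every $C^2$ function $V$,
\[
L\big(V(\xi,s)\big)=E\,\big(V_{ss}+f(s)V_{\xi\xi}\big),
\]
and $\xi+i\int^s\sqrt f$ is holomorphic for the conformal structure of $G$.
\end{enumerate}
\end{lemma}

\pf The Jacobian is read off from \eqref{conj}. Also \eqref{conj} gives $U\nabla\xi=\mathcal D\,(s_y,-s_x)$. Hence
\[
\sum U^{ij}\xi_is_j=0,\qquad \sum U^{ij}\xi_i\xi_j=\mathcal DE,\qquad L\xi=\mathcal D_xs_y-\mathcal D_ys_x .
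\]
Where $E>0$ the last expression equals $E\,\p_\xi\mathcal D$, and it vanishes identically if $\mathcal D=f(s)$. The two formulas for $L$ now follow from the chain rule. In case (ii) the forms $d\xi$ and $\sqrt f\,ds$ are $G$-orthogonal and have equal length, and the Jacobian is nonnegative. These are the Cauchy--Riemann equations.\qed

The conjugate of $y$ is $p=u_x$, and in this case $E=u_{xx}$. So $(p,y)$ are the coordinates of the partial Legendre transformation. With $q=u_y$, in these coordinates
\begin{equation}\label{leg}
L=u_{xx}\,(\p_p\,\mathcal D\,\p_p+\p_y^2),\qquad x_p=\frac1{u_{xx}},\qquad q_p=-x_y,\qquad q_y=\mathcal D\,x_p .
\end{equation}

\section{The maximum principle and boundary regularity}\label{s2}

\subsection{A maximum principle on the half-plane}

The next lemma needs no control of the ellipticity, because $x$ and $y$ serve as barriers. It is in the spirit of S.~Bernstein's classical theorem on saddle graphs.

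\begin{lemma}\label{PL}
Let $D\subset H$ be open, and let $(a^{ij})$ be continuous and positive definite in $D$. Suppose that $v\in C^2(D)\cap C(\overline D)$ is bounded above, that $\sum a^{ij}v_{ij}=0$ in $D$, and that $v\le0$ on $\p D$. Then $v\le 0$ in $D$.
\end{lemma}

\pf Suppose not. Choose $\epsilon>0$ so that $v_1=v-\epsilon y$ has supremum $m>0$. By the strong maximum principle $m$ is not attained, since each component of $D$ has nonempty boundary. On $\overline D\cap\{x=0\}$ we have $v_1\to-\infty$ as $y\to\infty$. Hence $v_1\le m'$ on this set for some $m'\in(0,m)$.

Pick a point where $v_1>m'$. After a reflection we may assume that it lies in $D^+=D\cap\{x>0\}$. For small $\delta>0$, the function $v_1-\delta x$ exceeds $m'$ at this point and is at most $m'$ on $\p D^+$. It tends to $-\infty$ at infinity in $\overline{D^+}$. So it has a maximum in $D^+$ larger than all its boundary values, which contradicts the strong maximum principle.\qed

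\subsection{Regularity up to the boundary}

\begin{lemma}\label{reg}
Let $(u,w)$ be a solution of \eqref{bvp}. Then $u,w\in C^\infty(\Hc)$ and $(u_{ij})>0$ on $\Hc$. Moreover, either $w\equiv1$ or $w>1$ in $H$.
\end{lemma}

\pf The last assertion follows from Lemma \ref{PL} for $1-w$ and the strong maximum principle.

As $y\to0$, the convex functions $u(\cdot,y)$ converge locally uniformly to the differentiable function $\varphi$. Therefore $p=u_x$ extends continuously to $\Hc$, with $p(x,0)=\varphi'(x)$. It is strictly increasing in $x$. So $(x,y)\mapsto(p,y)$ is a homeomorphism of $\Hc$ onto a relatively open subset of $\Hc$, and a diffeomorphism in the interior. By \eqref{leg},
\[
(F(w)w_p)_p+w_{yy}=0,\qquad (F(w)x_p)_p+x_{yy}=0 .
\]

We work in a small half-disk about a boundary point in the $(p,y)$-plane. There $F(w)$ is continuous and positive, so both equations are uniformly elliptic. Test the first with $\chi^2(w-1-\epsilon)_+$, where $\chi$ is a cutoff, and let $\epsilon\to0$. This shows that $w-1$ is in $W^{1,2}$ near the boundary point, with zero trace on $y=0$. The boundary estimates of De Giorgi and Schauder \cite[Chapters 6 and 8]{GT} then show that $w$ is smooth in $(p,y)$ up to $y=0$.

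The second equation now has smooth coefficients, and $x$ has the smooth boundary values $(\varphi')^{-1}(p)$. Hence $x$ is smooth up to $y=0$, and by \eqref{leg} so is $q$. Since $x_p=1/\varphi''>0$ on $y=0$, the change of coordinates is a diffeomorphism up to the boundary. Thus $\nabla u=(p,q)$ and $w$ are smooth on $\Hc$. On $\p H$ we have $u_{xx}=\varphi''>0$ and $\mathcal D=F(1)>0$.\qed

\section{Global hodograph coordinates}\label{s3}

In this section $u\in C^\infty(\Hc)$ and $(u_{ij})>0$ on $\Hc$. We assume that $s\in C^\infty(\Hc)$ satisfies
\begin{equation}\label{hyp}
Ls=0,\qquad s>0\ \text{ in }H,\qquad s=0\ \text{ on }\p H,\qquad \mathcal D=f(s),
\end{equation}
where $f$ is smooth and positive on $[0,\infty)$. Let $\xi$ be the conjugate of $s$.

\begin{prop}\label{global}
The map $\Psi=(\xi,s)$ is a diffeomorphism of $\Hc$ onto $\Hc$.
\end{prop}

\subsection{A lifting property}

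The following lemma is an analogue of Iversen's property for parabolic Riemann surfaces.

\begin{lemma}\label{lift}
Let $R=(c_1,c_2)\times(0,T)$ be a bounded rectangle, and let $J$ be an open segment in one of its sides. Then every component $D$ of $\Psi^{-1}(R)$ has a boundary point $P$ with $\Psi(P)\in J$.
\end{lemma}

\pf Solve the Dirichlet problem for $V_{ss}+f(s)V_{\xi\xi}=0$ in $R$, with continuous nonnegative boundary values that vanish outside $J$ but not identically. Then $V\in C(\overline R)$ and $V>0$ in $R$. By Lemma \ref{hodo}(ii), $V\circ\Psi$ is a bounded positive solution of $Lv=0$ in $D$. We have $\Psi(\p D)\subset\p R$. If $\Psi(\p D)$ missed $J$, then $V\circ\Psi$ would vanish on $\p D$, contrary to Lemma \ref{PL}.\qed

\begin{lemma}\label{conn}
For every $c\in\R$, each of the sets $H\cap\{\xi>c\}$ and $H\cap\{\xi<c\}$ is connected or empty.
\end{lemma}

\pf By Hopf's lemma $s_y>0$ on $\p H$. There $s_x=0$, so
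\begin{equation}\label{hopf}
E>0,\qquad \xi_x=u_{xx}s_y>0\qquad\text{on }\p H .
\end{equation}
Let $R$ be as in Lemma \ref{lift}. By \eqref{hopf}, $I=\p H\cap\{c_1<\xi<c_2\}$ is an interval. For $P\in I$, a small open half-disk centered at $P$ lies in one component of $\Psi^{-1}(R)$. This component depends on $P$ in a locally constant way, so it does not depend on $P$.

Now apply Lemma \ref{lift} with $J$ the bottom side of $R$. Every component of $\Psi^{-1}(R)$ has a boundary point in $I$. Hence there is at most one component. The two sets in the lemma are increasing unions of sets of the form $\Psi^{-1}(R)$.\qed

\subsection{Proof of Proposition \ref{global}}

{\em Step 1. $\Psi$ is a local diffeomorphism.} By \eqref{hopf} it suffices to consider interior points. Suppose that $E(P)=0$, and let $c=\xi(P)$. By Lemma \ref{hodo}(ii), $\xi-c=\mathrm{Re}\,z^k$ in a conformal coordinate $z$ centered at $P$, with $k\ge2$. Take two of the $k$ sectors on which $\xi>c$. By Lemma \ref{conn} they are joined by an arc in $H\cap\{\xi>c\}$.

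We obtain a Jordan curve through $P$ that follows the bisectors of these two sectors near $P$, and on which $\xi\ge c$. Near $P$ there are points with $\xi<c$ on both sides of the curve. So $\xi<c$ somewhere inside it. Since $L\xi=0$, this contradicts the maximum principle.

\medskip\noindent
{\em Step 2. $\Psi$ is injective.} By Step 1 and the maximum principle, each component of $H\cap\{\xi=c\}$ is a properly embedded line in $H$. Two such lines would cut $H$ into three regions. By Lemma \ref{conn}, one of the regions would meet neither $\{\xi>c\}$ nor $\{\xi<c\}$, which is impossible. So $H\cap\{\xi=c\}$ is a single curve or is empty. Along it $s$ is strictly monotone, by Step 1. Hence $\Psi$ is injective on $H$. It is injective on $\p H$ by \eqref{hopf}, and $\Psi(H)\cap\Psi(\p H)=\emptyset$.

\medskip\noindent
{\em Step 3. $\Psi$ is surjective.} Fix $c$. By Step 2, the intersection of $\Psi(H)$ with the ray $\{c\}\times(0,\infty)$ is an interval, possibly empty. If it is not the whole ray, the ray contains a bounded open segment $J$ disjoint from $\Psi(\Hc)$. Since $\Psi(H)$ is open, we can choose a rectangle $R$ that meets $\Psi(H)$ and has $J$ in one of its vertical sides. This contradicts Lemma \ref{lift}. Thus $\Psi(H)=H$.

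Applying Lemma \ref{lift} to bottom sides, we now see that the interval $\xi(\p H)$ meets every open interval. So $\Psi(\p H)=\p H$.\qed

\section{Positive solutions of the model equation}\label{s4}

Let $f$ be smooth and positive on $[0,\infty)$. In this section we study
\begin{equation}\label{model}
v_{ss}+f(s)\,v_{\xi\xi}=0\quad\text{in }\{s>0\},\qquad v(\xi,0)=0 .
\end{equation}
The decisive quantity is
\[
B(f)=\sup_{t>0}\ t\int_t^\infty f(s)\,ds\ \in(0,\infty],
\]
which is familiar from the weighted Hardy inequality \cite{M}.

\subsection{An estimate for the normal derivative}

Fix $T>0$. Let $0<\lambda_1<\lambda_2<\cdots$ be the numbers for which
\[
Z_j''+\lambda_j^2fZ_j=0,\qquad Z_j(0)=Z_j(T)=0
\]
has a nonzero solution, and take $Z_1>0$ on $(0,T)$. The $Z_j$ form an orthogonal basis of $L^2((0,T),f\,ds)$. We write $\lambda_1(T)$ when $T$ varies.

\begin{lemma}\label{polya}
Let $v\in C^\infty(\Hc)$ be a nonnegative solution of \eqref{model}, and let $\gamma=v_s(\cdot,0)$. Then for every $T>0$,
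\begin{equation}\label{harn}
\gamma(\xi+h)\le e^{\lambda_1(T)|h|}\,\gamma(\xi),\qquad \forall\,\xi,h\in\R .
\end{equation}
\end{lemma}

\pf The class of nonnegative functions satisfying \eqref{harn} is closed under sums and pointwise limits. We split $v$ on the strip $\R\times[0,T]$ into two parts, and show that the normal derivative of each is in this class.

\medskip\noindent
{\em Step 1. Compactly supported data.} Let $Y(s,\kappa)$ solve $Y''=\kappa^2fY$ with $Y(0)=0$ and $Y'(0)=1$. For real $\kappa$ it is increasing in $s$. The function $Y(T,\kappa)$ is entire in $\kappa^2$ of order at most $\frac12$, and its zeros are the simple zeros $\kappa^2=-\lambda_j^2$. By Hadamard's theorem,
\begin{equation}\label{had}
Y(T,\kappa)=T\prod_{j\ge1}\big(1+\kappa^2/\lambda_j^2\big).
\end{equation}
For $0\le\phi\in C_c^\infty(\R)$ put
\[
v_\phi(\xi,s)=\frac1{2\pi}\int_\R\frac{Y(s,\kappa)}{Y(T,\kappa)}\,\hat\phi(\kappa)\,e^{i\kappa\xi}\,d\kappa .
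\]
This is a bounded $C^2$ solution of \eqref{model} on the closed strip, equal to $\phi$ on $s=T$.

The Fourier transform of $k_j(\xi)=\frac12\lambda_je^{-\lambda_j|\xi|}$ is $(1+\kappa^2/\lambda_j^2)^{-1}$. So \eqref{had} and dominated convergence give
\[
\p_sv_\phi(\cdot,0)=\frac1T\lim_{N\to\infty}k_1*(k_2*\cdots*k_N*\phi).
\]
This is the classical factorization of a P\'olya frequency kernel, cf.\;\cite{K}. The convolution of $k_1$ with a nonnegative function satisfies \eqref{harn}. Hence so does $\p_sv_\phi(\cdot,0)$.

\medskip\noindent
{\em Step 2. Exhaustion.} Let $\phi_m=\chi_m\,v(\cdot,T)$, where the cutoffs $0\le\chi_m\le1$ increase with $m$ and equal $1$ on $[-m,m]$. By Lemma \ref{PL},
\[
0\le v_{\phi_m}\le v_{\phi_{m+1}}\le v .
\]
By Schauder estimates, $v_{\phi_m}$ converges in $C^2_{loc}(\R\times[0,T))$ to a solution $\bar v\le v$. So $\bar v_s(\cdot,0)$ satisfies \eqref{harn}.

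\medskip\noindent
{\em Step 3. The remainder.} Put $r=v-\bar v$. Since $0\le r\le v-v_{\phi_m}$ for every $m$, the function $r$ extends continuously by zero to $s=T$. It is therefore a smooth solution on the closed strip, vanishing on both sides. Let
\[
r_j(\xi)=\int_0^Tr(\xi,s)Z_j(s)f(s)\,ds .
\]
Integration by parts gives $r_j''=\lambda_j^2r_j$. There are constants $C_j$ with $|Z_j|\le C_jZ_1$. As $r\ge0$, this implies $|r_j|\le C_jr_1=O(e^{\lambda_1|\xi|})$. Hence $r_j=0$ for $j\ge2$, and
\[
r=\big(A_+e^{\lambda_1\xi}+A_-e^{-\lambda_1\xi}\big)Z_1(s),\qquad A_\pm\ge0 .
\]
Thus $r_s(\cdot,0)$ satisfies \eqref{harn} as well.\qed

\subsection{The Liouville theorem}

\begin{prop}\label{liou}
If $B(f)=\infty$, then every nonnegative solution $v\in C^\infty(\Hc)$ of \eqref{model} is a constant multiple of $s$.
\end{prop}

\pf Let $0<t<N<T$. Take $Z=\min(s,t)$ on $[0,N]$, and extend it linearly to $[N,T]$ with $Z(T)=0$. Then
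\[
\lambda_1(T)^2\le\frac{\int_0^T Z'^2}{\int_0^TfZ^2}\le\frac{t+t^2/(T-N)}{t^2\int_t^Nf}.
\]
Let $T\to\infty$, then $N\to\infty$, and take the infimum over $t$. Since $B(f)=\infty$, we get $\lambda_1(T)\to0$. By Lemma \ref{polya}, $\gamma=v_s(\cdot,0)$ is constant. So $v-\gamma s$ solves \eqref{model} and has zero Cauchy data on $s=0$. It vanishes identically by Carleman's uniqueness theorem for elliptic equations in the plane \cite{C}.\qed

\begin{corollary}\label{unique}
Assume \eqref{hyp} and $B(f)=\infty$. Let $v\in C^\infty(\Hc)$ be bounded below, with $Lv=0$ in $H$ and $v=0$ on $\p H$. Then $v$ is a nonnegative multiple of $s$.
\end{corollary}

\pf By Lemma \ref{PL}, $v\ge0$. By Proposition \ref{global} and Lemma \ref{hodo}(ii), $v\circ\Psi^{-1}$ solves \eqref{model} on the whole half-plane. Now apply Proposition \ref{liou}.\qed

\subsection{The case $B(f)<\infty$}

\begin{lemma}\label{XY}
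If $B=B(f)<\infty$, then there are $\lambda>0$ and solutions $X,Y$ of $Z''+\lambda^2fZ=0$ on $[0,\infty)$ such that
\[
X(0)=1,\quad Y(0)=0,\quad X>0,\quad Y'>0,\quad XY'-X'Y=1,\quad \lim_{s\to\infty}Y=\infty .
\]
\end{lemma}

\pf If $Z(0)=0$, the classical Hardy inequality gives
\[
\int_0^TfZ^2=2\int_0^TZZ'\Big(\int_s^Tf\Big)ds\le2B\int_0^T\frac{|Z|}s\,|Z'|\,ds\le4B\int_0^TZ'^2 .
\]
Let $\lambda^2=1/(16B)$, and let $Y$ be the solution with $Y(0)=0$ and $Y'(0)=1$. For every $T>0$,
\[
Y(T)Y'(T)=\int_0^T(Y'^2-\lambda^2fY^2)\ge\frac34\int_0^TY'^2\ge\frac{3Y(T)^2}{4T}.
\]
The middle terms are positive, so $Y$ and $Y'$ are positive on $(0,\infty)$. Integrating $Y'/Y\ge3/(4s)$ gives $Y(s)\ge Y(1)s^{3/4}$ for $s\ge1$.

Hence $X=Y\int_s^\infty Y^{-2}$ is a positive solution on $(0,\infty)$ with $XY'-X'Y=1$. It extends smoothly to $s=0$, and the Wronskian gives $X(0)=1$.\qed

\section{The Bernstein property on the half-plane}\label{s5}

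We now prove the main theorem of this paper. Consider the condition
\begin{equation}\label{crit}
\sup_{t\ge1}\ t\int_t^\infty F(\tau)\,d\tau=\infty .
\end{equation}
It is equivalent to $B(f)=\infty$ for $f(s)=F(1+s)$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] Suppose that \eqref{crit} holds. Then for any $\varphi$, every solution of \eqref{bvp} satisfies $w=1+by$ for a constant $b\ge0$. If $\varphi=\frac12x^2$, the solutions are exactly
\begin{equation}\label{sol}
u=\frac{(x-cy)^2}{2(1+ay)}+ey+\int_0^y(y-t)(1+at)F(1+bt)\,dt,\qquad w=1+by,
\end{equation}
with $a,b\ge0$ and $c,e\in\R$.
\item[(ii)] Suppose that \eqref{crit} fails. Then \eqref{bvp} with $\varphi=\frac12x^2$ has a solution, smooth on $\Hc$, for which $w$ is not a function of $y$ alone.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{main}(i)}

By Lemma \ref{reg} the solution is smooth on $\Hc$, and there are two cases.

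\medskip\noindent
{\em Case 1. $w>1$ in $H$.} Then \eqref{hyp} holds with $s=w-1$ and $f(s)=F(1+s)$. Corollary \ref{unique}, applied to $v=y$, shows that $y$ is a multiple of $s$. So $w=1+by$ with $b>0$.

\medskip\noindent
{\em Case 2. $w\equiv1$.} Then \eqref{hyp} holds with $s=y$ and $f\equiv F(1)$, and again $B(f)=\infty$. We put $b=0$.

\medskip
In both cases \eqref{hyp} holds with $s=y$ and $f(s)=F(1+bs)$, and $B(f)=\infty$. By Proposition \ref{global}, $(p,y)$ are global coordinates on $\Hc$, with range $\Hc$.

Now let $\varphi=\frac12x^2$. It remains to solve $\mathcal D=F(1+by)$, and as in \cite{WZ} we use the partial Legendre transformation. By \eqref{leg},
\begin{equation}\label{xeq}
x_{yy}+F(1+by)\,x_{pp}=0,\qquad x(p,0)=p .
\end{equation}
Differentiating in $p$, we see that $x_p=1/u_{xx}$ is a positive solution of $Lv=0$ that equals $1$ on $\p H$. Corollary \ref{unique} gives $x_p=1+ay$ with $a\ge0$. Then \eqref{xeq} gives $x=(1+ay)p+cy$ for a constant $c$. Since $p=u_x$, it follows that
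\[
u=\frac{(x-cy)^2}{2(1+ay)}+g(y),\qquad g(0)=0 .
\]
For such a function $\mathcal D=g''/(1+ay)$, and we obtain \eqref{sol}. The same formula shows that every pair \eqref{sol} is a solution.\qed

\subsection{Proof of Theorem \ref{main}(ii)}

Let $f(s)=F(1+s)$, and take $\lambda,X,Y$ from Lemma \ref{XY}. For $\xi\in\R$ and $s\ge0$ define
\begin{align*}
x&=\lambda^{-1}X(s)\sinh\lambda\xi, & y&=Y(s)\cosh\lambda\xi,\\
p&=\lambda^{-1}Y'(s)\sinh\lambda\xi, & q&=-\lambda^{-2}X'(s)\cosh\lambda\xi .
\end{align*}
Then
\begin{equation}\label{CR}
p_\xi=y_s,\qquad p_s=-fy_\xi,\qquad q_\xi=-x_s,\qquad q_s=fx_\xi,
\end{equation}
and
\[
\mu:=x_\xi y_s-x_sy_\xi=XY'+\sinh^2\lambda\xi>0 .
\]

\noindent
{\em Claim. The map $(\xi,s)\mapsto(x,y)$ is a diffeomorphism of $\Hc$ onto $\Hc$.}

\medskip\noindent
{\em Proof of claim.} $Y$ is an increasing bijection of $[0,\infty)$. So for $y_0\ge0$, the level set $\{y=y_0\}$ is the graph $s=Y^{-1}(y_0/\cosh\lambda\xi)$ over the whole $\xi$-axis. Along it $dx/d\xi=\mu/y_s>0$. Moreover $s$ stays in a compact interval, so $X$ is bounded away from zero and $x\to\pm\infty$ as $\xi\to\pm\infty$. The map is thus bijective, and $\mu>0$. This proves the claim.

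\medskip
By \eqref{CR}, $dp\wedge dx+dq\wedge dy=0$. So there is $u\in C^\infty(\Hc)$ with $du=p\,dx+q\,dy$ and $u(0,0)=0$. Using \eqref{CR} again,
\[
G=dp\,dx+dq\,dy=\mu\,(d\xi^2+f\,ds^2),\qquad dp\wedge dq=f\,dx\wedge dy .
\]
Hence $(u_{ij})>0$ and $\mathcal D=f(s)$. The form $\sqrt{\mathcal D}\,{*ds}=-d\xi$ is closed, so $Ls=0$ by \eqref{star}. On $s=0$ we have $y=0$ and $p=x$, so $u(x,0)=\frac12x^2$.

Therefore $u$ and $w=1+s$ solve \eqref{bvp}. On each line $y=y_0>0$ we have $w>1$, while $w\to1$ as $|x|\to\infty$. So $w$ is not a function of $y$ alone.\qed

\subsection{Equations of affine maximal type}

For $F(t)=t^{-1/\theta}$, condition \eqref{crit} fails exactly when $1/\theta\ge2$. This gives the result announced at the beginning of the paper.

\begin{corollary}\label{power}
Consider \eqref{eq0} on $H$, with $u=\frac12x^2$ and $w=1$ on $\p H$. If $\theta>\frac12$ or $\theta<0$, the solutions are exactly those in \eqref{sol} with $F(t)=t^{-1/\theta}$. In particular, this holds for affine maximal graphs $(\theta=\frac34)$ and for the Abreu equation $(\theta=1)$. If $0<\theta\le\frac12$, there are solutions for which $\det(u_{ij})$ is not a function of $y$ alone.
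\end{corollary}

\begin{remark}
The limiting equation $\sum U^{ij}(\log\det(u_{kl}))_{ij}=0$ corresponds to $F(t)=e^{1-t}$, so it falls under Theorem \ref{main}(ii). Adding $\frac12|z|^2$, $z\in\R^{n-2}$, to the solutions in that theorem shows that rigidity fails on the half-space of $\R^n$ for $0<\theta\le\frac12$ and every $n\ge2$. We do not know for which $\theta$ it holds when $n\ge3$.
\end{remark}

\end{document}
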